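# Finite orbits of nilpotent groups on the torus, by averaging and closing

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We give a simpler proof of the following theorem of Firmo and Ribón [FR]. The explicit bound is a by-product.

**Theorem 1.** *Let $G$ be a nilpotent group of $C^1$ diffeomorphisms of $\mathbb T^2$, of class $c$, containing an element $\psi$ with Lefschetz number $L(\psi)\ne0$. Then $G$ has a finite orbit, with at most $2|L(\psi)|^{2c}$ points.*

The group need not be finitely generated or preserve orientation.

A *plane action* is an action, not necessarily faithful, by orientation-preserving $C^1$ diffeomorphisms of a surface diffeomorphic to $\mathbb R^2$. The universal cover of a plane domain is such a surface. *Bounded* means relatively compact.

**Theorem 2.** *A plane action of a finitely generated nilpotent group with a bounded orbit has a global fixed point.*

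**Previous work.** The known proof of Theorem 1 has two parts.

- The paper [FR] reduces it to a corollary of Theorem 2. It classifies the nilpotent subgroups of $\mathrm{GL}(2,\mathbb Z)$, selects a suitable $\psi$ case by case, and studies the subgroup of irrotational elements by two inductions.
- Theorem 2 is due to Franks, Handel and Parwani [FHP] for abelian groups and to Ribón [R1] for nilpotent groups. Their proofs develop Thurston normal forms relative to infinite compact sets and run an induction on three interlocking statements. Finite generation was later removed in [FLR].

**What is new.** We simplify both parts.

1. Section 2 replaces the whole reduction in [FR] by a one-page argument. Averaging turns the group of lifts into an affine group, and the subgroup we need is a point stabilizer. No classification and no irrotational subgroup is used.
2. Sections 3–5 give a new proof of Theorem 2, so the planar theorem that [FR] quotes is not assumed. We close recurrent orbits to obtain a nilpotent group of braids on finitely many strands. Only the classical finite-type Nielsen–Thurston theory is needed, and the induction is on Theorem 2 alone.

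A reader who grants Theorem 2, as [FR] does, needs only Section 2.

**Credit for ideas.** Invariant measures are used to lift torus actions in [FR] and [BRW]. Closing recurrent orbits is a standard device of Brouwer theory [Fa]. Lemma 5 goes back to Handel [H], and Lemma 6 follows the treatment of finite-type pieces in [FHP, R1]. Lifting statements related to Proposition 7 appear in [FLR, Theorem 5] for one map, and in [R2, §2], where the infinite-type theory and Theorem 2 are used.

## 2. Proof of Theorem 1 from Theorem 2

**Averaging.** Let $E$ be the group of all lifts to $\mathbb R^2$ of elements of $G$. Write $g\in E$ as $g(x)=A_gx+u_g(x)$, with $A_g\in\mathrm{GL}(2,\mathbb Z)$ and $u_g$ periodic. Since $G$ is amenable, it preserves a probability measure $\mu$ on $\mathbb T^2$. Put
$$\alpha_g(x)=A_gx+\int u_g\,d\mu .$$
Integrating $u_{gh}=A_gu_h+u_g\circ h$ gives $\alpha_{gh}=\alpha_g\alpha_h$. If $g$ is an integer translation, then $\alpha_g=g$.

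Let $\Psi\in E$ lift $\psi$, and put $A=A_\Psi$ and $d=|\det(I-A)|=|L(\psi)|$. As $d\neq0$, the affine map $\alpha_\Psi$ has a fixed point $p$. Put $\beta(g)=\alpha_g(p)-p$.

**The affine orbit is finite modulo $\mathbb Z^2$.** For $g\in E$ let $g'=g^{-1}\Psi g$. Evaluating $\alpha_\Psi\alpha_g=\alpha_g\alpha_{g'}$ at $p$ gives
$$(A-I)\beta(g)=A_g\,\beta(g').\tag{1}$$
After $k$ applications of $g\mapsto g'$, the image in $G$ lies in $\psi\,\gamma_{k+1}(G)$, where $\gamma_k$ denotes the lower central series. So after $c$ applications we have a lift of $\psi$, on which $\beta$ is integral. Since $d(A-I)^{-1}$ is an integer matrix, (1) gives $\beta(g)\in d^{-c}\mathbb Z^2$ for all $g\in E$.

Hence the image in $G$ of the stabilizer $\{g\in E:\alpha_g(p)=p\}$ has index at most $d^{2c}$. This stabilizer contains no nontrivial integer translation, so it embeds in $G$ and is nilpotent. Let $H$ be its orientation-preserving subgroup. It suffices to show that $H$ has a fixed point.

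**An element with compact fixed set.** Put $t=\Psi$ if $\det A=1$, and $t=\Psi^2$ if $\det A=-1$. In the second case $\det(I-A^2)=-(\operatorname{tr}A)^2=-d^2$. In both cases $t\in H$ and $I-A_t$ is invertible. The fixed points of $t$ are those of the bounded continuous map $(I-A_t)^{-1}u_t$. So $\mathrm{Fix}(t)$ is compact, and it is nonempty by Brouwer's fixed point theorem.

**Conclusion.** Let $H_0\le H$ be finitely generated and contain $t$. Put $M_j=\langle t\rangle Z_j(H_0)$, where $Z_j$ denotes the upper central series. Then $M_j$ is normal in the finitely generated group $M_{j+1}$, which therefore preserves the compact set $\mathrm{Fix}(M_j)$. By Theorem 2 and induction on $j$, all these sets are nonempty. Thus $\mathrm{Fix}(H_0)\neq\emptyset$. The finite intersection property in $\mathrm{Fix}(t)$ gives $\mathrm{Fix}(H)\ne\emptyset$. ∎

## 3. Tools for Theorem 2

### Classical facts

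Besides elementary surface topology and group theory, we use the following.

**(B)** An orientation-preserving homeomorphism of the plane with a bounded orbit has a fixed point (Brouwer). If it has finite order greater than one, it has exactly one (Kerékjártó).

**(I)** If $(f_s)_{s\in[0,1]}$ is a homotopy of self-maps of the plane and $\{(s,x):f_s(x)=x\}$ is compact, then the total fixed point index of $f_s$ is constant.

**(NT)** Let $Y$ be a closed disc with at least two holes. Let $\Gamma$ be a finitely generated nilpotent group of orientation-preserving mapping classes of $\operatorname{int}Y$ that preserves no nonempty system of disjoint essential nonperipheral simple closed curves. Then:

- $\Gamma$ is realized by a group of homeomorphisms of $Y$ that are periodic or pseudo-Anosov, and $\Gamma$ is cyclic if it is torsion-free.
- An interior fixed point $z$ of a nontrivial such map has nonzero index. A lift to the universal cover of $Y$ that fixes a point over $z$ has no other interior fixed point.

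For finite $\Gamma$, the first assertion is Nielsen realization [K]. Otherwise $\Gamma$ has a central element of infinite order. Its canonical reduction system [BLM] is $\Gamma$-invariant, hence empty, so it is pseudo-Anosov. The assertion is then the standard description of its centralizer ([FLP]; see also the proof of [FHP, Lemma 2.10]). These models extend to $\partial Y$ by blowing up the punctures. For the second assertion see [FLP, JG].

### Tight lifts

Let $K\subset\mathbb R^2$ be compact and nonempty. Let $f$ be an orientation-preserving homeomorphism that preserves $K$ and has no fixed point in $K$. We consider lifts of $f$ to universal covers of invariant components of $\mathbb R^2\setminus K$.

A path $\gamma$ in $\mathbb R^2\setminus K$ between fixed points is a *Nielsen path* if $f\gamma$ is homotopic to $\gamma$ in $\mathbb R^2\setminus K$, rel endpoints. Such paths divide $\mathrm{Fix}(f)$ into *Nielsen classes rel $K$*. The classes are the projections of the nonempty fixed sets of lifts.

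Call a lift *tight* if it commutes with no nontrivial deck transformation. Call a fixed point $x$ *tight* if no essential loop at $x$ is a Nielsen path. Equivalently, a lift fixing a point over $x$ is tight. So tightness is a property of the Nielsen class.

We shall use the following observation.

> $(*)$ If a fixed point $x$ is far enough from $0$, the circle through $x$ centred at $0$ is an essential Nielsen path.

Indeed, this circle and its image avoid a disc containing $K$, and both wind once around it. The required distance is uniform over a compact family of homeomorphisms.

**Lemma 3.** *Let $(f_s)_{s\in[0,1]}$ be an isotopy of homeomorphisms as above, possibly constant, and let $(\tilde f_s)$ be a continuous family of tight lifts. Then $P=\{(s,\tilde x):\tilde f_s\tilde x=\tilde x\}$ is compact and projects injectively to $[0,1]\times\mathbb R^2$.*

*Proof.* A lift that fixes $\tilde x$ and $T\tilde x$, for a deck transformation $T$, commutes with $T$. This gives injectivity.

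Consider a pair $(s,x)$ with $f_s(x)=x$, and an evenly covered disc around $x\notin K$. By continuity, either no nearby fixed pair lifts to $P$, or all do so in a single sheet. Thus $P$ projects homeomorphically onto a closed set. That set is bounded by $(*)$. ∎

**Lemma 4.** *Let $n$ be an orientation-preserving homeomorphism that fixes $K$ pointwise and preserves a component $U$ of $\mathbb R^2\setminus K$. A point of the universal cover of $U$ has a bounded orbit under at most one lift of $n$.*

*Proof.* The deck group $\pi$ is free. So $\bigcap_i\gamma_i(\pi)=1$, and the quotients $\gamma_i(\pi)/\gamma_{i+1}(\pi)$ are torsion-free [MKS, Ch. 5]. The map $n$ preserves winding numbers around points of $K$, so it acts trivially on $H_1(U)$. Hence conjugation by a lift $\tilde n$ acts trivially on all these quotients.

Let $1\neq T\in\pi$, say $T\in\gamma_i(\pi)\setminus\gamma_{i+1}(\pi)$. Then $(T\tilde n)^k=T_k\tilde n^k$ with $T_k\equiv T^k$ modulo $\gamma_{i+1}(\pi)$, so the $T_k$ are distinct. Since $\pi$ acts properly, no point has bounded orbits under both $\tilde n$ and $T\tilde n$. ∎

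Let $K_\infty$ be the set of accumulation points of $K$. The next lemma is our only use of differentiability.

**Lemma 5.** *Let $n$ be an orientation-preserving $C^1$ diffeomorphism that fixes $K$ pointwise. For all $z$ near $K_\infty$, the segment $[z,n(z)]$ avoids $K\setminus\{z\}$.*

*Proof.* Otherwise there are $z_k\to a\in K_\infty$ and $y_k\in K\cap[z_k,n(z_k)]$ with $y_k\ne z_k$. Then $y_k\to a$, and $n(z_k)-n(y_k)$ is a nonpositive multiple of $z_k-y_k$. So $Dn(a)$ has an eigenvalue $\le0$. It also has the eigenvalue $1$, since fixed points accumulate at $a$. This contradicts $\det Dn(a)>0$. ∎

### Finitely many strands

**Lemma 6.** *Let $O\subset\mathbb R^2$ be finite and nonempty. Let $\Gamma=\langle\Gamma_0,a\rangle$ be a finitely generated nilpotent group of orientation-preserving mapping classes of $(\mathbb R^2,O)$, where $\Gamma_0$ fixes every point of $O$ and $a$ fixes none. Then the outer action of $\Gamma$ on $\pi=\pi_1(\mathbb R^2\setminus O)$ lifts to a homomorphism $\theta:\Gamma\to\mathrm{Aut}(\pi)$ with the following property. For every homeomorphism representing $a$, the lift inducing $\theta(a)$ is tight and has a fixed point.*

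Here $|O|\geq2$, so $\pi$ has trivial centre. A lift of a given homeomorphism is therefore determined by the automorphism it induces on the deck group $\pi$.

*Proof.* Discs have boundaries disjoint from $O$, and invariance is meant up to isotopy rel $O$. Choose a $\Gamma$-invariant disc $D$ containing the least possible positive number of points of $O$. Then choose a $\Gamma$-invariant family of $k\ge2$ disjoint discs $D_i\subset\operatorname{int}D$, each meeting $O$ and together covering $O\cap D$, with $k$ least. A large disc, and small discs around single points, show that these choices are possible.

The group $\Gamma_0$ preserves each $D_i$. So $a$ preserves none, by the choice of $D$. Let $\bar\Gamma$ be the group of mapping classes induced on $Y=D\setminus\bigcup\operatorname{int}D_i$. It preserves no curve system, since the outermost curves of such a system would reduce $k$. Realize $\bar\Gamma$ by (NT).

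Collapse each $D_i$ to a point. Then $\operatorname{int}D$ becomes a plane on which $\bar\Gamma$ acts with a finite orbit. Either $\bar\Gamma$ is cyclic, or it has torsion and hence, being nilpotent, a nontrivial central element of finite order. In both cases (B) gives a global fixed point $z$. As $a$ preserves no $D_i$, we have $z\in\operatorname{int}Y$.

Represent each $g\in\Gamma$ by a homeomorphism $\varphi_g$ that equals the model on $Y$. Let $\theta(g)$ be its action on $\pi_1(\mathbb R^2\setminus O,z)$. Two choices differ by an inner automorphism that is trivial on the nonabelian subgroup $\pi_1(Y,z)$, and so is trivial. Thus $\theta$ is well defined, and consequently it is a homomorphism.

The lift $\tilde\varphi_a$ inducing $\theta(a)$ fixes the base point $\tilde z$. It preserves the component $\tilde Y\ni\tilde z$ of the preimage of $Y$, and by (NT) it has no other fixed point in $\operatorname{int}\tilde Y$. If it preserved a boundary line of $\tilde Y$, it would commute with the generator $T$ of that line's stabilizer and would fix $T\tilde z$. So it preserves no boundary line, and hence no component of the complement of $\tilde Y$.

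Therefore $\tilde z$ is the only fixed point of $\tilde\varphi_a$. This lift is thus tight and has nonzero total index. Lift an isotopy from $\varphi_a$ to any other representative of $a$. All the resulting lifts induce $\theta(a)$, so they are tight. Lemma 3 and (I) finish the proof. ∎

## 4. The closing argument

*Recurrent* means forward recurrent. Recall that the upper central factors of a torsion-free nilpotent group are torsion-free.

**Proposition 7.** *Let $G=N\rtimes\langle f\rangle$ be a finitely generated torsion-free nilpotent group, and assume Theorem 2 for its subgroups of infinite index. Given a plane action of $G$, let $K\subset\mathrm{Fix}(N)\setminus\mathrm{Fix}(f)$ be a nonempty compact invariant set in which the $f$-recurrent points are dense. Then the action lifts to the universal cover of an invariant component of $\mathbb R^2\setminus K$, with a bounded orbit and with the lift of $f$ tight.*

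*Proof.* Put $N_j=N\cap Z_j(G)$, and let $r\ge1$ be least with $N_r=N$. For $j<r$ the quotient $N/N_j$ is torsion-free, so $\langle N_j,f\rangle$ has infinite index when $1\le j<r$. Let $S_0\subset N$ be a finite symmetric set containing generators of every $N_j$, and put $S=S_0\cup fS_0f^{-1}$.

**Step 1: thickening $K$.** There is a closed set $\Lambda\supset\mathrm{Fix}(f)$, disjoint from $K$, that contains

- an essential Nielsen loop at each non-tight fixed point, and
- a Nielsen path between any two points of a tight class.

For distant fixed points use $(*)$. Cover the others by finitely many small discs, in which segments between fixed points are Nielsen paths, and add finitely many paths and loops.

Choose a bounded neighbourhood $W$ of $K_\infty$, disjoint from $\Lambda\cup f(\Lambda)$, on which Lemma 5 holds for all $n\in S$. Let $\lambda:\mathbb R^2\to[0,1]$ be continuous, supported in $W$, and equal to $1$ on an open set $W_1\supset K_\infty$. For $n\in S$ and $s\in[0,1]$ put
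$$n_s(z)=n(z)+s\lambda(z)\,(z-n(z)).$$
These proper maps fix $K$ pointwise, send $\mathbb R^2\setminus K$ into itself, and equal $n$ on $\mathrm{Fix}(f)$. The map $n_1$ is the identity on $W_1$.

Let $V\subset W_1$ be a finite union of closed round discs, centred in $K_\infty$, whose interiors cover $K_\infty$. Take them small enough to miss the closed sets $n_1(\mathbb R^2\setminus W_1)$, $n\in S$. Then $K\cup V$ is a finite union of discs and points, and $n_1$ maps its complement into itself. Moreover,
$$n_1(\Sigma)\subset\Sigma\quad\text{for each component $\Sigma$ of }\mathbb R^2\setminus(K\cup V).\tag{2}$$
Indeed, either $V=\emptyset$ and there is just one component, or $\Sigma$ meets $W_1$.

**Step 2: closing orbits.** Each component of $K\cup V$ meets $K$ in a nonempty relatively open set. Mark a recurrent point of $K$ in each. We build a finite set $O\subset K$ containing all the marked points.

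Include every periodic orbit that has a marked point. For each infinite orbit that has one, let $x_i\in K_\infty$ be its earliest marked point. Choose round discs $\Delta_i\subset\Delta_i'\subset V$ centred at $x_i$ such that the $\Delta_i'$ are disjoint, $f(\Delta_i)\cap\Delta_i=\emptyset$, and $n(\Delta_i)\subset\Delta_i'$ for $n\in S$. Choose a return $y_i=f^{m_i}(x_i)\in\operatorname{int}\Delta_i$ later than all marked points of this orbit. Include $x_i,\dots,f^{m_i-1}(x_i)$ in $O$.

Let $\sigma$ be a homeomorphism, supported in $\bigcup\Delta_i$, obtained by pushing each $y_i$ to $x_i$ along an arc $\delta_i$ that avoids the other points of $O$, which stay fixed. Put $f'=\sigma f$. Then
$$f'(O)=O,\qquad \mathrm{Fix}(f')=\mathrm{Fix}(f),\qquad f'=f\text{ on }\Lambda .$$

For $n\in S$, the map $n\sigma n^{-1}$ pushes $y_i$ to $x_i$ along $n\delta_i$. By Lemma 5, the straight-line homotopy from $\delta_i$ to $n\delta_i$ stays in $\Delta_i'$ and avoids $O\setminus\{x_i\}$. Pushes along homotopic paths are isotopic [FM, §4.2]. Hence
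$$\sigma n\sigma^{-1}=\tau_n\,n,\tag{3}$$
where $\tau_n$ is isotopic to the identity rel $O$ by an isotopy supported in $V$.

So for $n\in S_0$, the maps $f'nf'^{-1}$ and $fnf^{-1}$ are isotopic rel $O$. Therefore $n\mapsto[n]$, $f\mapsto[f']$ defines a homomorphism from $G$ to the mapping class group of $(\mathbb R^2,O)$.

Apply Lemma 6 to its image. On the universal cover of $\mathbb R^2\setminus O$ we get an action $n\mapsto\tilde n$ of $N$ and a tight lift $\tilde f'$. By Lemma 3, the nonempty set $\tilde C=\mathrm{Fix}(\tilde f')$ is compact and projects bijectively to a Nielsen class $C$ of $f'$ rel $O$.

Given $\Sigma$ as in (2), choose $F\subset O$ with exactly one point in each bounded component of $\mathbb R^2\setminus\Sigma$. This is possible because $O$ meets every component of $K\cup V$. Since $\Sigma$ is a finitely connected plane domain,
$$\Sigma\hookrightarrow\mathbb R^2\setminus F\quad\text{is a homotopy equivalence.}\tag{4}$$
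Consequently a loop in $\Lambda$ that is essential in $\mathbb R^2\setminus K$ remains essential in $\mathbb R^2\setminus O$. Also, Nielsen paths in $\Lambda$ for $f$ rel $K$ are Nielsen paths for $f'$ rel $O$. By the choice of $\Lambda$,
$$C\text{ is a union of tight Nielsen classes of }f\text{ rel }K.\tag{5}$$

**Step 3: compact invariant sets.** Put $C_j=C\cap\mathrm{Fix}(N_j)$, and let $\tilde C_j\subset\tilde C$ be the compact set over it. We show by induction that $N_j$ fixes $\tilde C_j$ pointwise and that $N_{j+1}$ preserves $\tilde C_j$.

The first assertion is trivial for $j=0$. Assume it for $j$, and take $\tilde x\in\tilde C_j$ over $x$ and $n\in S_0\cap N_{j+1}$. Write $fnf^{-1}=nm$ with $m\in N_j$. The point $n(x)$ is fixed by $N_j$ and by $f$, so it lies outside $V$. By (3),
$$\tilde f'\tilde n=\tilde\tau\,\tilde n\,\tilde m\,\tilde f'$$
for some lift $\tilde\tau$ of $\tau_{nm}$. Since $\theta$ is a homomorphism, $\tilde\tau$ commutes with all deck transformations. It is therefore the end of the lifted isotopy from the identity, and it fixes every point not over $V$.

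Hence $\tilde f'\tilde n\tilde x=\tilde n\tilde x$, so $\tilde n\tilde x\in\tilde C_j$. If $x\in C_{j+1}$, then $\tilde n\tilde x=\tilde x$, because $\tilde C$ projects injectively. This completes the induction.

**Step 4: returning from $O$ to $K$.** Suppose that $j<r$ and $x\in C_j$. Let $\Sigma\subset U$ be the components of $\mathbb R^2\setminus(K\cup V)$ and $\mathbb R^2\setminus K$ that contain $x$. Then $f$ preserves $U$, and so does $N$, by (2) and the homotopies $n_s$. We lift $\langle N_{j+1},f\rangle$ to the universal cover $\hat U$ of $U$.

Take $F$ as in (4), and let $X$ be the universal cover of $\mathbb R^2\setminus F$. Fix a lift of the inclusion $\mathbb R^2\setminus O\subset\mathbb R^2\setminus F$. There is a unique lifted action of $N$ on $X$ that makes this map equivariant. Let $B\subset X$ be the image of the part of $\tilde C_j$ lying over $\Sigma$. It is compact, because $\mathrm{Fix}(f)$ misses $\partial\Sigma$. It is $N_{j+1}$-invariant by Step 3 and (2).

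Let $\iota:\hat U\to X$ lift the inclusion, and let $\hat\Sigma\subset\hat U$ be a component of the preimage of $\Sigma$. By (4), $\iota$ maps $\hat\Sigma$ homeomorphically onto the whole preimage of $\Sigma$ in $X$. Let $\hat B\subset\hat\Sigma$ correspond to $B$, and take $\hat x\in\hat B$ over $x$.

For $n\in S_0\cap N_{j+1}$, let $\hat n$ be the lift that sends $\hat x$ to the point of $\hat B$ corresponding to $n\cdot\iota(\hat x)$. Then $\iota\hat n=n\cdot\iota$. Lift the homotopy $n_s$ starting at $\hat n$. Its end agrees with $\hat n$ on $\hat B$, and so by (2) it maps $\hat\Sigma$ into itself. Hence $\hat n(\hat B)\subset\hat\Sigma$, and $\hat n$ acts on $\hat B$ exactly as $n$ acts on $B$.

A word in the $\hat n$ that is trivial in $N_{j+1}$ is thus a deck transformation fixing $\hat B$ pointwise, so it is the identity. We have lifted $N_{j+1}$ to $\hat U$, and $\hat x$ has a bounded orbit.

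Let $\hat f$ be the lift of $f$ that fixes $\hat x$. It is tight by (5). For $n\in N_{j+1}$, the maps $\hat f\hat n\hat f^{-1}$ and $\widehat{fnf^{-1}}$ lift the same homeomorphism, and $\hat x$ has a bounded orbit under each. By Lemma 4 they are equal. So $N_{j+1}\rtimes\langle f\rangle$ acts on $\hat U$, and the orbit of $\hat x$ lies in $\hat B$.

If $j+1=r$, this is the required lift. If $j+1<r$, the lifted action has a fixed point by hypothesis. Its projection is fixed by $N_{j+1}$ and lies in the Nielsen class of $x$ rel $K$, so $C_{j+1}\ne\emptyset$ by (5). Starting from $C_0=C\ne\emptyset$ and repeating this step, we reach $j+1=r$. ∎

## 5. Proof of Theorem 2

Actions need not be faithful, and free nilpotent groups are torsion-free. So we may assume that the group $G$ is torsion-free. We induct on its Hirsch length $h$. For $h\le1$ use (B). Let $h\geq2$. Subgroups of infinite index have smaller Hirsch length, so Proposition 7 is available for $G$ and its subgroups.

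**Claim.** *Let $N\lhd G$ with $G/N\cong\mathbb Z$. In any plane action of $G$ with a bounded orbit, $\mathrm{Fix}(N)$ contains a nonempty compact $G$-invariant set.*

Refine the series $N\cap Z_j(G)$ to $1=G_0<\dots<G_{h-1}=N$, with each $G_{i+1}/G_i$ infinite cyclic and central in $G/G_i$. By hypothesis, $\mathrm{Fix}(G_0)$ contains a nonempty compact $G$-invariant set. Given such a set $Q\subset\mathrm{Fix}(G_i)$, we find one in $\mathrm{Fix}(G_{i+1})$.

Write $G_{i+1}=G_i\rtimes\langle f\rangle$. On $Q$, the map $f$ commutes with $G$. If $Q\cap\mathrm{Fix}(f)$ is nonempty, it is the required set. Otherwise let $K$ be the closure of the $f$-recurrent points of $Q$. It is nonempty and $G$-invariant.

Proposition 7 lifts $G_{i+1}$, and by induction the lifted action has a fixed point. Let $x\in\mathrm{Fix}(G_{i+1})$ be its projection. By tightness, no nontrivial element of $\pi_1(\mathbb R^2\setminus K,x)$ is fixed by all of $G_{i+1}$. The set of points of $\mathrm{Fix}(G_{i+1})$ with this property is $G$-invariant, since $G_{i+1}$ is normal. It is bounded by $(*)$, applied to finitely many generators; the proof of $(*)$ does not use the absence of fixed points in $K$. Its closure is the required set, and the Claim follows.

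Now suppose that $G$ has a plane action with a bounded orbit and no fixed point. Write $G=N\rtimes\langle f\rangle$ with $G/N\cong\mathbb Z$. Apply Proposition 7 to the closure of the $f$-recurrent points in the set given by the Claim. We obtain an action on a plane $X_1$ with a bounded orbit and no global fixed point. By Lemma 3, the fixed set of $f$ in $X_1$ is compact.

The abelianization of a noncyclic, finitely generated, torsion-free nilpotent group has rank at least two. So we can also write $G=M\rtimes\langle g\rangle$ with $G/M\cong\mathbb Z$ and $f\in M$. In $X_1$, the set $\mathrm{Fix}(M)$ is compact, and it is nonempty by the Claim. It contains no fixed point of $g$. Let $K$ be the closure of **all** its $g$-recurrent points.

Proposition 7 lifts the action, with a bounded orbit, to the universal cover $X_2$ of a component of $X_1\setminus K$. By the Claim, $X_2$ contains a nonempty compact invariant set fixed pointwise by $M$, and hence a $g$-recurrent point fixed by $M$. Its projection is a $g$-recurrent point of $\mathrm{Fix}(M)$ outside $K$. This contradiction proves Theorem 2, and with it Theorem 1. ∎

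## References

- **[BLM]** J. Birman, A. Lubotzky, J. McCarthy, *Abelian and solvable subgroups of the mapping class group*, Duke Math. J. 50 (1983).
- **[BRW]** A. Brown, F. Rodriguez Hertz, Z. Wang, *Global smooth and topological rigidity of hyperbolic lattice actions*, Ann. of Math. 186 (2017).
- **[Fa]** A. Fathi, *An orbit closing proof of Brouwer's lemma on translation arcs*, Enseign. Math. 33 (1987).
- **[FHP]** J. Franks, M. Handel, K. Parwani, *Fixed points of abelian actions on $S^2$*, Ergodic Theory Dynam. Systems 27 (2007).
- **[FLP]** A. Fathi, F. Laudenbach, V. Poénaru, *Travaux de Thurston sur les surfaces*, Astérisque 66–67 (1979).
- **[FLR]** S. Firmo, P. Le Calvez, J. Ribón, *Fixed points of nilpotent actions on $\mathbb R^2$*; cited as quoted in [R2, §2].
- **[FM]** B. Farb, D. Margalit, *A Primer on Mapping Class Groups*, Princeton, 2012.
- **[FR]** S. Firmo, J. Ribón, *Finite orbits for nilpotent actions on the torus*, Proc. Amer. Math. Soc. 146 (2018), 195–208.
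- **[H]** M. Handel, *Commuting homeomorphisms of $S^2$*, Topology 31 (1992).
- **[JG]** B. Jiang, J. Guo, *Fixed points of surface diffeomorphisms*, Pacific J. Math. 160 (1993).
- **[K]** S. Kerckhoff, *The Nielsen realization problem*, Ann. of Math. 117 (1983).
- **[MKS]** W. Magnus, A. Karrass, D. Solitar, *Combinatorial Group Theory*, Interscience, 1966.
- **[R1]** J. Ribón, *Fixed points of nilpotent actions on $\mathbb S^2$*, Ergodic Theory Dynam. Systems 36 (2016).
- **[R2]** J. Ribón, *Fixed points of nilpotent actions on surfaces of negative Euler characteristic*, arXiv:2101.04871.
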